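\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
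\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ka}{\overline{K}{}^{\rm alg}_1}

\begin{document}
\title{Reversible embeddings of classifiable $\rm C^*$-algebras come from Q-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q-systems over a unital $\rm C^*$-algebra describe its finite index extensions.
We determine these extensions, up to approximate unitary equivalence, among stably finite classifiable $\rm C^*$-algebras with finitely many extremal traces.
An embedding $A\to B$ is approximately unitarily equivalent to one of finite Watatani index if and only if there is an embedding $B\to M_k(A)$ which links the same pairs of extremal traces.
We prove the analogous criterion for arbitrary trace simplices when the embedding is bijective on traces.
In particular, two monotracial classifiable algebras have equivalent Q-system completions inside the 2-category of $\rm C^*$-algebras exactly when each embeds into a matrix algebra over the other.
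\end{abstract}
\maketitle

\section{Introduction}

Q-system completion is a unitary form of idempotent completion for 2-categories.
It was introduced in \cite{CHJP}, where the 2-category of unital $\rm C^*$-algebras and correspondences was shown to be Q-system complete.
Chen and Penneys then proved that it is a 3-functor with a universal property \cite{CP}.
Concretely, a Q-system over a simple unital $\rm C^*$-algebra $A$ has a \emph{realization}, which contains $A$ with finite Watatani index \cite{Wat}, and every simple finite index extension of $A$ is such a realization.
Completing the single object $A$ thus adjoins its finite index extensions.
The formal theory does not say which algebras these are, or how $A$ sits inside them.

These questions are subtle because $K$-theory can change under a finite index extension, as Blackadar found for the CAR algebra \cite{Bla}.
Izumi studied the constraints which the standard invariant imposes on $K$-theory \cite{Izu}.
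There are constructions of finite group actions on UHF-absorbing algebras \cite{BS}, and inductive limit actions of fusion categories on AF algebras have been classified \cite{CHJ}.
The closest existence results known to us are those of Kitamura, who built actions of tensor categories on Kirchberg algebras with controlled $K$-theory, together with irreducible endomorphisms of every index in $[4,\infty)$ \cite{Kit1}; see also \cite{Kit2} on quantum symmetries of classifiable algebras.
In the stably finite case, we are not aware of any earlier criterion for a given algebra to be a finite index extension of another, even when the smaller one is the Jiang--Su algebra $\cZ$.

Here we give such a criterion, for individual embeddings.
We call a $\rm C^*$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear and $\cZ$-stable, satisfies the UCT, \emph{and has a tracial state}.
For a trace $\tau$ on $A$ and a $*$-homomorphism $\psi:B\to M_k(A)$, we abbreviate $(\Tr\otimes\tau)\circ\psi$ to $\tau\circ\psi$.
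An extremal tracial state \emph{occurs} in a trace if that trace dominates a positive multiple of it.

\begin{thmalpha}\label{thm:A}
Let $A$ and $B$ be classifiable, with extremal tracial states $\tau_1,\dots,\tau_m$ and $\tau'_1,\dots,\tau'_n$.
For a unital $*$-homomorphism $\varphi:A\to B$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\varphi$ is approximately unitarily equivalent to an embedding of finite index.
\item There is a nonzero $*$-homomorphism $\psi:B\to M_k(A)$, for some $k$, such that $\tau_i$ occurs in $\tau'_j\circ\varphi$ if and only if $\tau'_j$ occurs in $\tau_i\circ\psi$.
\end{enumerate}
When these hold, the index can be bounded in terms of $m$ and $n$ alone.
\end{thmalpha}

Condition (2) asks for no relation between $K_*(\varphi)$ and $K_*(\psi)$, and no relation between the coefficients with which the traces occur.
It can be read off from the pairings of $K_0$ with traces.
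Corollary \ref{cor:Invariants} uses this to list the Elliott invariants of all simple finite index extensions of $A$.

Our second theorem allows any trace simplex.

\begin{thmalpha}\label{thm:B}
Let $\varphi:A\to B$ be a unital $*$-homomorphism of classifiable algebras which induces a bijection $T(B)\to T(A)$.
Then $\varphi$ is approximately unitarily equivalent to an embedding of finite index if and only if there is a nonzero $*$-homomorphism $\psi:B\to M_k(A)$ such that $\tau\circ\psi\circ\varphi$ is a multiple of $\tau$ for every extremal $\tau\in T(A)$.
The index can then be bounded by a universal constant.
\end{thmalpha}

Either theorem gives a Cantor--Schr\"oder--Bernstein theorem up to finite index.

\begin{coralpha}\label{cor:C}
Let $A$ and $B$ be classifiable and monotracial.
Then $B$ is isomorphic to the realization of a Q-system over $A$ if and only if $A$ embeds unitally into $B$ and $B$ embeds into some $M_k(A)$.
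It is Morita equivalent to such a realization if and only if each of $A,B$ embeds into a matrix algebra over the other.
\end{coralpha}

The proofs use the classification of $*$-homomorphisms \cite{CGSTW}, but no classification of group or category actions.
All our inclusions are composites of corners of $C\rtimes N\bbZ\subset C\rtimes\bbZ$ and of their basic constructions.
In particular, finite cyclic groups account for every extension in Theorems \ref{thm:A} and \ref{thm:B}, up to approximate unitary equivalence.

There are three steps.
First, $1-e^{2\pi i/6}$ is a unit, and this lets us add arbitrary groups to $K$-theory at index $6$.
Second, a pair of lattices in a real cyclotomic field lets us pass up and down through cyclic extensions without multiplying traces by the degree.
These two steps settle the case where $\varphi$ acts as the identity on traces, in \S\ref{sec:Fix}.
Third, in \S\ref{sec:Constructible} we use the doubly transitive solvable groups $\bbF_q\rtimes\bbF_q^\times$ to factor a general map on traces into cyclic pieces.

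Several ingredients have older sources.
Prescribing $K$-theory by a crossed product by $\bbZ$ goes back to R\o rdam \cite{Ror95}.
The special role of cyclic groups not of prime power order is familiar from Conner and Floyd \cite{CF}.
The weights $x$ and $x^{-1}$ in \S\ref{sec:Constructible} are modeled on Jones' locally trivial subfactors \cite{Jon}, and composing a fixed point inclusion with a crossed product inclusion is an idea of Bisch and Haagerup \cite{BH}.

\section{Preliminaries}

We write $\cC$ for the class of $\rm C^*$-algebras isomorphic to $A\otimes\cK$ with $A$ classifiable.
A \emph{morphism} in $\cC$ is a nonzero $*$-homomorphism.
If $A\in\cC$ and $e\in A$ is a nonzero projection, then $eAe$ is classifiable and $A\cong eAe\otimes\cK$.

\subsection{Finite index}

A unital inclusion $A\subset B$ of simple $\rm C^*$-algebras has \emph{finite index} if there are a conditional expectation $E:B\to A$ and a \emph{quasi-basis} $u_1,\dots,u_k\in B$, meaning that $b=\sum_i u_iE(u_i^*b)$ for all $b\in B$.
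The \emph{index} of $E$ is the scalar $\sum_i u_iu_i^*$.
We use the following standard facts \cite{Wat}.
The index is multiplicative under composition, and is unchanged by matrix amplification and by compression with a nonzero projection of $A$.
The basic construction $B\subset\End_A(B)$ has an expectation of the same index.
Finally, there is $\lambda>0$ with $E(b)\geq\lambda b$ for all $b\geq0$.

\begin{defn}
A morphism $\varphi:A\to B$ in $\cC$ has \emph{finite index} if $\varphi(eAe)\subset\varphi(e)B\varphi(e)$ has finite index for one, and hence every, nonzero projection $e\in A$.
We say it has \emph{index $N$} if some expectation does.
\end{defn}

The next lemma gives the easy direction of both main theorems.

\begin{lem}\label{lem:Necessary}
Let $A\subset B$ be a finite index inclusion of simple unital $\rm C^*$-algebras, and define the $*$-homomorphism $\psi:B\to M_k(A)$ by $\psi(b)=(E(u_i^*bu_j))_{i,j}$.
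If $\tau\in T(A)$ is extremal, then $\tau\circ\psi$ is a finite linear combination of extremal traces.
An extremal $\tau'\in T(B)$ occurs in $\tau\circ\psi$ if and only if $\tau$ occurs in $\tau'|_A$.
\end{lem}
\begin{proof}
Extend $E$ and all traces normally to the biduals.
The quasi-basis identity and the inequality $E(b)\geq\lambda b$ persist.
The support $z$ of $\tau$ is a minimal central projection of $A^{**}$, and $\tau(E(b^*b))=0$ if and only if $bz=0$.

Let $w$ be a central projection of $B^{**}$.
Then $\tau\circ\psi(w)=\sum_i\tau(E(u_i^*wu_i))$ vanishes if and only if $wu_iz=0$ for all $i$.
Since $z=\sum_i u_izE(u_i^*)$, this is equivalent to $wz=0$.
If $wz\neq0$, then $E(w)z$ is a scalar multiple of $z$ which dominates $\lambda wz$, so the scalar is at least $\lambda$.
Hence there are at most $\lambda^{-1}$ orthogonal such $w$, which proves the first claim.

Now take $w$ to be the support of $\tau'$.
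Then $\tau'$ occurs in $\tau\circ\psi$ if and only if $wz\neq0$, that is, $\tau'(z)>0$.
As $A^{**}z$ is a finite factor, this says that $\tau$ occurs in $\tau'|_A$.
\end{proof}

\subsection{Pairings and classification}

\begin{defn}
A \emph{trace space} is an ordered vector space of the form $\Aff(T)$, where $T$ is a nonempty metrizable Choquet simplex; no order unit is distinguished.
A \emph{trace map} is a positive linear map between trace spaces which sends strictly positive functions to strictly positive functions.

A \emph{pairing} is a homomorphism $\sigma:M\to V$ from a countable abelian group to a trace space whose image contains a strictly positive function.
For homomorphisms $\sigma:M\to V$ and $\sigma':M'\to V$, we write
\[
\sigma\preceq\sigma'\quad\text{if $\sigma=\sigma'h$ for some homomorphism $h:M\to M'$},
\]
and $\sigma\approx\sigma'$ if $\sigma\preceq\sigma'\preceq\sigma$.
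We write $\sigma\oplus\sigma':M\oplus M'\to V$ for their sum, which is their least upper bound for $\preceq$.
\end{defn}

For $A\in\cC$, let $V(A)$ be the trace space of continuous linear functions on the cone of densely defined lower semicontinuous traces, so that $V(A)=\Aff(T(eAe))$.
Let $\rho_A:K_0(A)\to V(A)$ be the usual pairing.
A morphism $\varphi:A\to B$ induces a trace map $V(\varphi)$ with $V(\varphi)\rho_A=\rho_BK_0(\varphi)$, and we say $\varphi$ lies \emph{over} $V(\varphi)$.

The \emph{total invariant} $\Inv(A)$ of \cite{CGSTW} consists of the total $K$-theory $\underline K(A)$ with its Bockstein operations, the Hausdorffized unitary algebraic $K_1$-group $\Ka(A)$, and $V(A)$, together with natural maps
\[
K_0(A)\xrightarrow{\ \rho_A\ }V(A)\xrightarrow{\ \Th_A\ }\Ka(A)\xrightarrow{\ a_A\ }K_1(A),
\qquad
\zeta^{(k)}_A:K_0(A;\bbZ/k)\to\Ka(A).
\]
We need only that $a_A$ is surjective with kernel the image of $\Th_A$, and that $a_A\zeta_A^{(k)}$ is a Bockstein operation.
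A \emph{homomorphism} $\Inv(A)\to\Inv(B)$ is a triple of additive maps on the three components, linear on $V(A)$, which commutes with all of this structure.
We require no positivity, so these homomorphisms form an abelian group.

\begin{facts}\label{facts}
We use classification in the following form.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:range}
For every countable $\bbZ/2$-graded abelian group $K$ and every pairing $K_0\to V$, some $A\in\cC$ has this $K$-theory, trace space and pairing \cite{Ell,GLN}.
\item\label{F:KT}
Let $A,B\in\cC$.
A graded homomorphism $f:K_*(A)\to K_*(B)$ and a trace map $F$ with $F\rho_A=\rho_Bf_0$ are induced by a morphism \cite[Cor.~C]{CGSTW}.
\item\label{F:total}
A homomorphism $\Inv(A)\to\Inv(B)$ whose $V$-component is a trace map is induced by a morphism.
Unital $*$-homomorphisms of classifiable algebras which agree on $\Inv$ are approximately unitarily equivalent \cite[Thm.~B]{CGSTW}.
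\item\label{F:iso}
A morphism which is bijective on $K_*$ and an order isomorphism on $V$ agrees on $\Inv$ with an isomorphism.
\end{enumerate}
\end{facts}

The sources treat unital algebras and keep track of $[1]\in K_0$.
To pass to $\cC$, note that $\Inv$ is functorial for non-unital maps, by adjoining a unit, and is unchanged on passing to a full corner.
In \ref{F:KT} and \ref{F:total}, the image of the class of a nonzero projection $e\in A$ is strictly positive on traces.
By $\cZ$-stability it is the class of a projection $e'\in B$ \cite{Ror04}, and one applies the unital statement to $eAe$ and $e'Be'$.
In \ref{F:iso}, the morphism is invertible on $\Inv$ by the five lemma, so \ref{F:total} and Elliott's intertwining argument apply.

The following lemma lets us correct a morphism without changing its action on traces.

\begin{lem}\label{lem:Correct}
Let $\psi:A\to D$ be a morphism, and let $r_*$ be a graded left inverse of $K_*(\psi)$.
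Let $\varphi,\varphi':A\to B$ be morphisms with $V(\varphi)=V(\varphi')$.
Then there is a homomorphism $\Delta:\Inv(D)\to\Inv(B)$ which is zero on $V(D)$, equals $(K_*(\varphi)-K_*(\varphi'))r_*$ on $K_*(D)$, and satisfies
\[
\Delta\circ\Inv(\psi)=\Inv(\varphi)-\Inv(\varphi').
\]
\end{lem}
\begin{proof}
By the UCT, $r_*$ is induced by some $\kappa\in KK(D,A)$.
The map $\underline K(\kappa)\underline K(\psi)$ is the identity on $K_*(A)$, so it is invertible by the five lemma.
Thus $r:=(\underline K(\kappa)\underline K(\psi))^{-1}\underline K(\kappa)$ is a left inverse of $\underline K(\psi)$ which extends $r_*$ and commutes with the Bockstein operations.

Write $\Inv(\varphi)-\Inv(\varphi')=(\delta,\beta,0)$.
Then $\beta\Th_A=0$, so $\beta=\beta'a_A$ for some $\beta':K_1(A)\to\Ka(B)$, and $a_B\beta'=\delta_1$.
Set $\Delta:=(\delta r,\ \beta'r_1a_D,\ 0)$.
It commutes with $\rho$, $\Th$ and $a$ because $\rho_B\delta_0=0$, $a_D\Th_D=0$ and $a_B\beta'=\delta_1$.
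It commutes with $\zeta^{(k)}$ because
\[
\beta'r_1a_D\zeta^{(k)}_D=\beta'a_A\zeta^{(k)}_Ar=\beta\zeta^{(k)}_Ar=\zeta^{(k)}_B\delta r.
\]
Finally, $\Delta\circ\Inv(\psi)=(\delta,\ \beta'r_1K_1(\psi)a_A,\ 0)=(\delta,\beta,0)$.
\end{proof}

\section{Morphisms over the identity}\label{sec:Fix}

The goal of this section is the following special case of Theorem \ref{thm:B}.

\begin{thm}\label{thm:Fix}
Suppose $A,B\in\cC$ have $V(A)=V(B)$ and $\rho_A\approx\rho_B$.
Every morphism $\varphi:A\to B$ over the identity agrees on $\Inv$ with a morphism of index $36$.
\end{thm}

\subsection{Cyclic extensions with prescribed invariants}

\begin{nota}
Let $W$ be a trace space.
A surjection $\Omega\to\Omega'$ of finite sets gives two trace maps: $s:W^\Omega\to W^{\Omega'}$ sums over the fibers, and $d:W^{\Omega'}\to W^\Omega$ pulls back.
A permutation $\theta$ of $\Omega$ acts on $W^\Omega$, and in its presence $s$ and $d$ refer to the orbit map $\Omega\to\Omega/\theta$.
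We put
\[
R:=\bbZ[t,t^{-1},(1-t)^{-1}],\qquad R_N:=R/(1-t^N)R.
\]
\end{nota}

\begin{construction}\label{const:Cyclic}
The input is a trace space $W$, a permutation $\theta$ of a finite set $\Omega$ with $\theta^N=1$, countable graded abelian groups $K$ and $J$, and a homomorphism $\sigma:K_0\to W^\Omega$ such that $s\sigma$ is a pairing.
Form the graded $\bbZ[t,t^{-1}]$-module
\[
L:=K[t,t^{-1}]\oplus(J\otimes R).
\]
Map $L_0$ to $W^\Omega$ by $t^kx\mapsto\theta^k\sigma(x)$ on the first summand and by zero on the second.
This map intertwines $t$ and $\theta$.
It is a pairing, since $\sum_{k<N}\theta^k\sigma(x)$ is strictly positive whenever $s\sigma(x)$ is.
By Facts \ref{facts}, there is $C'\in\cC$ with this invariant and an automorphism $\alpha'$ inducing $(t,\theta)$.
Define
\[
C:=C'\otimes\cZ^{\otimes\bbZ}\otimes(\cZ\otimes\cK),\qquad
\alpha:=\alpha'\otimes{\rm shift}\otimes\id,\qquad
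D:=C\rtimes_{\alpha^N}\bbZ\ \subset\ B:=C\rtimes_\alpha\bbZ.
\]
The pair $(C,\alpha)$ has the same $K$-theory and traces as $(C',\alpha')$.
Let $\iota:D\to B$ be the inclusion, and let $u$ be the unitary multiplier implementing $\alpha$.
Left multiplication on the right $D$-module $B=\bigoplus_{k<N}u^kD$ gives $\iota^\vee:B\to M_N(D)\cong D$.
\end{construction}

\begin{prop}\label{prop:Cyclic}
The algebras $B$ and $D$ are in $\cC$, and $\iota$ and $\iota^\vee$ have index $N$.
Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $K_*(B)=K$, $V(B)=W^{\Omega/\theta}$, and $\rho_B=s\sigma$.
\item $K_*(D)=K^N\oplus(J\otimes R_N)$, $V(D)=W^\Omega$, and $\rho_D(x_0,\dots,x_{N-1};y)=\sum_k\theta^k\sigma(x_k)$.
\item $K_*(\iota)(x_0,\dots,x_{N-1};y)=\sum_kx_k$ and $V(\iota)=s$.
\item $K_*(\iota^\vee)(x)=(x,\dots,x;0)$. If all orbits of $\theta$ have $N$ elements, then $V(\iota^\vee)=d$.
\end{enumerate}
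\end{prop}
\begin{proof}
Both algebras are separable, nuclear, stable and $\cZ$-stable, and satisfy the UCT.
Fix a nonzero projection $e\in C$ which is an elementary tensor with middle factor $1$.
Since $\cZ$ contains a positive contraction with Lebesgue distribution \cite[Thm.~2.1]{Ror04}, it contains a unitary $w$ of trace zero.
Let $w_i$ be its copy in position $i$ of $\cZ^{\otimes\bbZ}$, viewed as a multiplier of $C$.
The sequence $(w_i)$ is asymptotically central, and $\alpha^k(w_i)=w_{i+k}$.
So $\alpha^k$ is outer for $k\neq0$, and $B$ and $D$ are simple by \cite{Kis}.

\emph{Traces.}
Let $\tau$ be a trace on $B$, and let $y=ecu^ke$, where $k\neq0$ and $c\in C$ involves only finitely many positions of $\cZ^{\otimes\bbZ}$.
For all large $i$,
\[
\tau(y)=\tau(w_iyw_i^*)=\tau(w_iw_{i+k}^*y).
\]
The functional $\tau(e\,\cdot)$ is a multiple of the unique trace of $\cZ^{\otimes\bbZ}$, for which the elements $w_iw_{i+k}^*$ are orthonormal.
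Averaging over $i$ and using Cauchy--Schwarz gives $\tau(y)=0$.
Hence the traces on $B$ are exactly the canonical extensions of the $\alpha$-invariant traces on $C$.
Likewise, those on $D$ come from the $\alpha^N$-invariant traces.
A trace on $C$ is an $\Omega$-tuple of positive functionals on $W$.
It is always $\alpha^N$-invariant, and it is $\alpha$-invariant exactly when it is constant on orbits.
This identifies $V(B)$, $V(D)$ and $V(\iota)$, and shows that $B,D\in\cC$.

\emph{$K$-theory.}
Multiplication by $1-t^N$ is injective on $K[t,t^{-1}]$ and on $J[t,t^{-1}]$.
Since localization is exact, it is injective on $L$, and therefore so is $1-t$.
The Pimsner--Voiculescu sequence \cite{PV} now shows that the inclusions of $C$ induce
\[
K_*(B)=L/(1-t)L=K,\qquad K_*(D)=L/(1-t^N)L=K^N\oplus(J\otimes R_N).
\]
This proves (1)--(3).
For $c\in C$, the matrix $\iota^\vee(c)$ is diagonal with entries $\alpha^{-k}(c)$.
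So $K_*(\iota^\vee)$ is induced by $\sum_{k<N}t^{-k}$, and $V(\iota^\vee)s=\sum_{k<N}\theta^k$.
This proves (4).

\emph{Index.}
The algebra $eDe$ is the fixed point algebra of the dual action of $\bbZ/N$ on $eBe$, whose spectral subspaces are $eDu^ke$.
By simplicity of $D$, for each $k$ there are finitely many $v_{k,l}\in eDu^ke$ with $\sum_lv_{k,l}v_{k,l}^*=e$.
Together they form a quasi-basis for the averaging expectation, so $\iota$ has index $N$.
The corner of $\iota^\vee$ at $e$ is the basic construction $eBe\subset\End_{eDe}(eBe)$, which also has index $N$.
\end{proof}

\subsection{Two cyclotomic lattices}

\begin{nota}\label{nota:Cyclotomic}
For an odd prime $\ell$, let $\xi:=e^{2\pi i/\ell}$ and $O:=\bbZ[\xi]\cap\bbR$.
Let $H$ be the Galois group of $\bbQ(\xi)\cap\bbR$, which is cyclic of order $(\ell-1)/2$.
We view $x\in\bbQ(\xi)\cap\bbR$ as the function $h\mapsto h(x)$ in $\bbR^H$.
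The Galois action is then translation, and the field trace $\Tr$ is the sum of the coordinates.
Put
\[
\eta:=-(\xi+\xi^{-1}),\qquad\gamma:=\frac{2-\xi-\xi^{-1}}{\ell}.
\]
For a pairing $\rho:M\to V$ and a lattice $\Lambda\subset\bbR^H$, we write $\rho\otimes\Lambda$ for the induced map $M\otimes\Lambda\to V\otimes\bbR^H=V^H$.
\end{nota}

\begin{lem}\label{lem:Lattices}
We have $\Tr(\eta)=\Tr(\gamma)=1$, and every coordinate of $\gamma$ is positive.
The conjugates of $\eta$ form a $\bbZ$-basis of $O$, and the conjugates of $\gamma$ form a $\bbZ$-basis of $\gamma O$.
In particular, both lattices are $H$-invariant, and $\Tr$ maps each onto $\bbZ$.
\end{lem}
\begin{proof}
The powers $\xi,\dots,\xi^{\ell-1}$ are a basis of $\bbZ[\xi]$ with sum $-1$.
This gives the claims about $\eta$, and $\Tr(\ell\gamma)=2|H|+1=\ell$.
The conjugates of $\ell\gamma$ are the positive numbers $|1-\xi^k|^2$.
They lie in $\ell\gamma O$, since $1-\xi$ divides $1-\xi^k$.
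Their product is $\ell$, so $\ell\gamma O$ has index $\ell$ in $O$.
On the other hand, $h(\ell\gamma)=h(\eta)+2\sum_{h'}h'(\eta)$, and the matrix of these coefficients has determinant $1+2|H|=\ell$.
So the conjugates of $\ell\gamma$ span a subgroup of the same index.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Fix}}

Write $V=V(A)=V(B)$.
Take $\ell=13$, so that $|H|=6$, and let $\theta$ be translation by a generator of $H$.
Put
\[
J:=(K_*(A)\oplus K_*(B))^{\oplus\infty},\qquad Y:=J\otimes R_6,\qquad M_A:=K_*(A)^6,\qquad M_B:=K_*(B)^6.
\]
As $1-e^{2\pi i/6}$ is a unit, $R_6$ maps onto the free abelian group $\bbZ[e^{2\pi i/6}]$.
So $\bbZ$ is a direct summand of $R_6$, and $J$ is a direct summand of $Y$.
Hence $Y\cong M_A\oplus Y\cong M_B\oplus Y$ as graded groups.

Apply Construction \ref{const:Cyclic} twice, with $W=V$, $\Omega=H$, $N=6$ and this $J$.
The first time, use $K=K_*(A)$ and $\sigma(x)=\rho_A(x)\otimes\eta$.
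The second time, use $K=K_*(B)$ and $\sigma(x)=\rho_B(x)\otimes\gamma$.
Since $\Tr(\eta)=\Tr(\gamma)=1$, Facts \ref{facts} identify the two larger algebras with $A$ and $B$.
We obtain morphisms of index $6$
\[
\iota^\vee:A\to D',\qquad\iota:D\to B,
\]
where $V(D')=V(D)=V^H$.
By Proposition \ref{prop:Cyclic} and Lemma \ref{lem:Lattices}, we have $K_*(D')=M_A\oplus Y$ and $K_*(D)=M_B\oplus Y$.
The pairings vanish on $Y$, and on the first summands they are $\sigma_A:=\rho_A\otimes O$ and $\sigma_B:=\rho_B\otimes\gamma O$.

Multiplication by $\gamma$ is an order automorphism of $V^H$, and $\gamma\sigma_A\approx\sigma_B$ because $\rho_A\approx\rho_B$.
Choose graded homomorphisms $g:M_A\to M_B$ and $g':M_B\to M_A$ with $\sigma_Bg=\gamma\sigma_A$ and $\gamma\sigma_Ag'=\sigma_B$ in degree $0$.
Using $Y\cong M_B\oplus Y$ for $D'$ and $Y\cong M_A\oplus Y$ for $D$, write both $K$-groups as $M_A\oplus M_B\oplus Y$.
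Then $\rho_{D'}(x,x',y)=\sigma_A(x)$ and $\rho_D(x,x',y)=\sigma_B(x')$.
The automorphism
\[
\Phi(x,x',y):=\big(x-g'x',\ x'+g(x-g'x'),\ y\big)
\]
satisfies $\rho_D\Phi=\gamma\rho_{D'}$.
By \ref{F:KT} and \ref{F:iso}, the pair $(\Phi,\gamma)$ comes from an isomorphism $D'\to D$.

Let $\psi:A\to D$ be the composite of $\iota^\vee$ with this isomorphism.
Then $V(\psi)(v)=v\otimes\gamma$, so $\iota\psi$ lies over the identity.
The $M_A$-coordinate of $K_*(\psi)(x)$ is $(x,\dots,x)$.
Hence $K_*(\psi)$ has a left inverse $r_*$ which vanishes on $M_B\oplus Y$.
Lemma \ref{lem:Correct} gives $\Delta:\Inv(D)\to\Inv(B)$ with
\[
\Delta\circ\Inv(\psi)=\Inv(\varphi)-\Inv(\iota\psi).
\]

By \ref{F:KT}, there is a morphism $\jmath:B\to D$ over $v\mapsto v\otimes\gamma$ which induces $x\mapsto(x,0,\dots,0)\in M_B$.
The composite $\iota\jmath$ is the identity on $K_*$ and on $V$.
By \ref{F:iso}, after precomposing $\jmath$ with an automorphism which is also the identity on $K_*$ and $V$, we may assume that $\Inv(\iota\jmath)=\id$.
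Now consider
\[
\Theta:=\id+\Inv(\jmath)\circ\Delta:\Inv(D)\to\Inv(D).
\]
It is the identity on $V(D)$.
Since $r_*K_*(\jmath)=0$, on $K_*(D)$ it is the identity plus a map of square zero.
By \ref{F:total} and \ref{F:iso}, $\Theta=\Inv(\vartheta)$ for an automorphism $\vartheta$ of $D$.
The morphism $\iota\vartheta\psi$ has index $36$, and
\[
\Inv(\iota\vartheta\psi)=\Inv(\iota\psi)+\Delta\circ\Inv(\psi)=\Inv(\varphi).
\]
This completes the proof.\qed

\section{Factoring trace maps}\label{sec:Constructible}

Theorem \ref{thm:Fix} reduces the main theorems to linear algebra, which we now carry out.

\subsection{Constructible maps}

\begin{defn}
Let $\sigma$ and $\sigma'$ be pairings with values in $V$ and $V'$.
A trace map $F:V\to V'$ is an \emph{elementary map} $\sigma\to\sigma'$ in each of the following cases.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:iso} $F$ is an order isomorphism and $F\sigma\approx\sigma'$.
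\item\label{E:sum} $F=s:W^\Omega\to W^{\Omega/\theta}$ for a permutation $\theta$ with $\theta\sigma\preceq\sigma$, and $s\sigma\approx\sigma'$.
\item\label{E:diag} $F=d:W^{\Omega/\theta}\to W^\Omega$ for a permutation $\theta$ with $\theta\sigma'\preceq\sigma'$ whose orbits all have the same size, and $\sigma\approx s\sigma'$.
\end{enumerate}
A finite composite of elementary maps is \emph{constructible}.
These notions depend only on the $\approx$-classes of the pairings.
\end{defn}

\begin{rem}\label{rem:Abelian}
Suppose a finite abelian group acts freely on $\Omega$, with $g\sigma\preceq\sigma$ for each group element $g$.
Filtering the group with cyclic quotients shows that $s:\sigma\to s\sigma$ and $d:s\sigma\to\sigma$ are constructible, where $s$ and $d$ refer to the orbit map.
\end{rem}

\begin{prop}\label{prop:Realize}
Let $\varphi:A\to B$ be a morphism in $\cC$ such that $V(\varphi):\rho_A\to\rho_B$ is constructible.
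Then $\varphi$ agrees on $\Inv$ with a morphism of index $36\prod_i(36N_i)$, where the $N_i$ are the orders of the permutations used.
\end{prop}
\begin{proof}
Let $F:\sigma\to\sigma'$ be elementary, and let $A_1\in\cC$ have $\rho_{A_1}\approx\sigma$.
We claim there are $A_2\in\cC$ with $\rho_{A_2}\approx\sigma'$ and a finite index morphism $A_1\to A_2$ over $F$ which is split injective on $K_*$.

In case \ref{E:iso}, take $A_2=A_1$, with its trace space relabeled by $F$.

In case \ref{E:sum}, let $M$ be the domain of $\sigma$, placed in degree $0$.
Write $\rho_{A_1}=\sigma h$, and extend $h$ by zero on $K_1(A_1)$.
Apply Construction \ref{const:Cyclic} with $N$ the order of $\theta$, $J=0$, $K=K_*(A_1)\oplus M$, and the homomorphism $(x,y)\mapsto\sigma(y)$.
Call the resulting inclusion $\iota:D\to A_2$.
Then $\rho_{A_2}\approx s\sigma\approx\sigma'$ and $\rho_D\approx\bigoplus_k\theta^k\sigma\approx\sigma$.
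By \ref{F:KT} and Theorem \ref{thm:Fix}, there is a morphism $A_1\to D$ of index $36$ over the identity which induces $x\mapsto((x,hx),0,\dots,0)$.
Its composite with $\iota$ lies over $s$ and induces the split injection $x\mapsto(x,hx)$.

In case \ref{E:diag}, apply the same construction with $\sigma'$ in place of $\sigma$, and call the resulting morphism $\iota^\vee:B'\to A_2$.
Then $\rho_{A_2}\approx\sigma'$ and $\rho_{B'}\approx s\sigma'\approx\rho_{A_1}$.
Write $\rho_{A_1}=s\sigma'h$.
As before, there is a morphism $A_1\to B'$ of index $36$ over the identity inducing $x\mapsto(x,hx)$.
Its composite with $\iota^\vee$ lies over $d$ and is split injective on $K_*$.
This proves the claim.

Iterating, we get $A'\in\cC$ with $V(A')=V(B)$ and $\rho_{A'}\approx\rho_B$, and a morphism $\psi:A\to A'$ over $V(\varphi)$ which has index $\prod_i(36N_i)$ and is split injective on $K_*$.
By \ref{F:KT}, there is a morphism $\chi_0:A'\to B$ over the identity.
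Apply Lemma \ref{lem:Correct} to $\varphi$ and $\chi_0\psi$ to obtain $\Delta$.
By \ref{F:total} and Theorem \ref{thm:Fix}, $\Inv(\chi_0)+\Delta$ is induced by a morphism $\chi$ of index $36$.
Then $\Inv(\chi\psi)=\Inv(\varphi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Approximate unitary equivalence does not change the map on traces, so for necessity we may assume $\varphi$ has finite index.
Take $\psi$ from Lemma \ref{lem:Necessary}.
If $\tau$ is extremal and $\tau'$ occurs in $\tau\circ\psi$, then $\tau$ occurs in the extremal trace $\tau'\circ\varphi$, and so $\tau'\circ\varphi=\tau$.
Hence $\tau\circ\psi\circ\varphi$ is a multiple of $\tau$.

For sufficiency, stabilize, and identify $V(A)$ and $V(B)$ with $W:=\Aff(T(A))$ by means of $V(\varphi)$.
Put $c:=V(\psi)$.
Then
\[
\rho_A\preceq\rho_B,\qquad c\rho_B\preceq\rho_A,
\]
and $(cv)(\tau)=(c1)(\tau)\,v(\tau)$ for all $v\in W$ and all extremal $\tau$.
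Replacing $\psi$ by a direct sum of copies of itself, we may assume $c1$ takes values in a compact interval $I\subset(4,\infty)$.
The norm and order of $W$ are determined on the extremal traces.
So by polynomial approximation, each $f\in C(I)$ defines an operator $f(c)$ on $W$, which is an order automorphism if $f>0$.
Put
\[
x_\pm:=\tfrac12\big(1\pm\sqrt{1-4c^{-1}}\,\big),\qquad\text{so that}\qquad x_++x_-=1,\quad x_+^{-1}+x_-^{-1}=c.
\]
Let $X:=x_+\oplus x_-$, an order automorphism of $W^2$.
Let $s:W^2\to W$ be the sum and $d:W\to W^2$ the diagonal map, so $sXd=1$ and $sX^{-1}d=c$.
Define $U,U':W\to W^2$ by
\[
U:=(-x_-,\,x_+)(x_+-x_-)^{-1},\qquad U':=(1,\,-1)(x_+-x_-)^{-1}.
\]
Then $sU=sXU'=1$ and $sU'=sXU=0$.
The pairing
\[
\sigma:=U\rho_A\oplus U'\rho_B\oplus d\rho_A\oplus X^{-1}d\rho_B
\]
therefore satisfies
\[
s\sigma=\rho_A\oplus0\oplus2\rho_A\oplus c\rho_B\approx\rho_A,\qquad
sX\sigma=0\oplus\rho_B\oplus\rho_A\oplus2\rho_B\approx\rho_B.
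\]
It follows that $ds\sigma\preceq\sigma$ and $dsX\sigma\preceq X\sigma$.
The flip of $W^2$ is $\theta=ds-1$, so $\theta\sigma\preceq\sigma$ and $\theta X\sigma\preceq X\sigma$.
Thus
\[
\rho_A\xrightarrow{\ d\ }\sigma\xrightarrow{\ X\ }X\sigma\xrightarrow{\ s\ }\rho_B
\]
are elementary maps, whose composite is $V(\varphi)=1$.

By Proposition \ref{prop:Realize}, $\varphi\otimes\id_\cK$ agrees on $\Inv$ with a morphism $\varphi'$ of index $4\cdot36^3$.
The projections $\varphi'(1_A\otimes e_{11})$ and $1_B\otimes e_{11}$ have the same $K_0$-class, so they are equivalent, as $B$ has stable rank one \cite{Ror04}.
The corner of $\varphi'$ thus gives a unital embedding $A\to B$ of the same index.
It is approximately unitarily equivalent to $\varphi$ by \ref{F:total}.\qed

\subsection{Fibers without symmetry}

The last proof used that the flip on two points is $ds-1$.
For larger fibers, the condition $ds\sigma\preceq\sigma$ gives no permutation symmetry.
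The next lemma supplies one by passing to a solvable `Galois closure'.

\begin{lem}\label{lem:Closure}
Let $q$ be a prime power and $V$ a trace space.
Let $s:V^{\bbF_q}\to V$ be the sum and $d:V\to V^{\bbF_q}$ the diagonal map.
If $\sigma:M\to V^{\bbF_q}$ is a pairing with $ds\sigma\preceq\sigma$, then $s:\sigma\to s\sigma$ and $d:s\sigma\to\sigma$ are constructible.
\end{lem}
\begin{proof}
By Dirichlet's theorem, there is a prime $\ell\equiv1\pmod{2(q-1)}$.
With Notation \ref{nota:Cyclotomic}, choose a surjective homomorphism $\chi:H\to\bbF_q^\times$.
Write $\rho:=s\sigma$.
By Lemma \ref{lem:Lattices}, the maps
\begin{equation}\label{eq:Cyclotomic}
\rho\xrightarrow{\ v\mapsto v\otimes1\ }\rho\otimes O\xrightarrow{\ \gamma\ }\rho\otimes\gamma O\xrightarrow{\ \text{sum}\ }\rho
\end{equation}
are elementary, and their composite is the identity.

On the set $\Gamma:=\bbF_q\times H$, consider the permutations and functions
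\[
S_c(x,h):=(x+\chi(h)c,\,h),\qquad T_k(x,h):=(x,\,hk),\qquad y_c(x,h):=x+\chi(h)c,
\]
for $c\in\bbF_q$ and $k\in H$.
The $S_c$ form a free action of $\bbF_q$, whose orbit map is the projection to $H$.
The $T_k$ form a free action of $H$, whose orbit map is $y_0$.
Let $P_c:V^\Gamma\to V^{\bbF_q}$ sum over the fibers of $y_c$, and let $Q:V^\Gamma\to V^H$ sum over the fibers of the projection.
We have $y_cS_{c'}=y_{c+c'}$ and $y_cT_k=y_{\chi(k)c}$.
So for each $g$ in the finite group $G$ generated by these permutations, $P_0g$ is one of the $P_c$, and $Qg$ is a translate of $Q$.

We first solve for a function with prescribed sums.
Suppose $v\in V$, $z\in V^H$ and $\lambda_c\in V^{\bbF_q}$ for $c\in\bbF_q$ satisfy
\begin{equation}\label{eq:Margins}
\sum_hz(h)=v,\qquad s\lambda_c=v\ \text{ for all }c,\qquad\sum_c\lambda_c=dv.
\end{equation}
Define $w\in V^\Gamma$ by
\begin{equation}\label{eq:Lift}
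w(x,h):=\frac{z(h)}{q}+\frac{q-1}{q|H|}\Big(\sum_c\lambda_c(x+\chi(h)c)-v\Big).
\end{equation}
Summing over $x$ gives $Qw=z$.
For $c\neq c'$, the element $\chi(h)(c-c')$ takes each nonzero value $|H|/(q-1)$ times.
Therefore
\begin{align*}
\frac1{|H|}\sum_h\sum_c\lambda_c\big(y+\chi(h)(c-c')\big)
&=\lambda_{c'}(y)+\frac1{q-1}\sum_{c\neq c'}\big(v-\lambda_c(y)\big)\\
&=v+\frac{q\lambda_{c'}(y)-v}{q-1}.
\end{align*}
Substituting into $P_{c'}w(y)=\sum_hw(y-\chi(h)c',h)$ gives $P_{c'}w=\lambda_{c'}$.

Now let $\Lambda$ be $O$ or $\gamma O$.
For $\mu\in M$ and $o\in\Lambda$, the elements
\[
v=\Tr(o)\rho(\mu),\qquad z=\rho(\mu)\otimes o,\qquad
\lambda_c=\begin{cases}\Tr(o)\,\sigma(\mu)&c\neq1,\\ \Tr(o)\,\big(ds\sigma(\mu)-(q-1)\sigma(\mu)\big)&c=1\end{cases}
\]
satisfy \eqref{eq:Margins}.
So \eqref{eq:Lift} defines a homomorphism $w_\Lambda:M\otimes\Lambda\to V^\Gamma$.
As $\Tr(\Lambda)=\bbZ$ and $ds\sigma\preceq\sigma$, we have
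\[
Qw_\Lambda=\rho\otimes\Lambda,\qquad P_0w_\Lambda\approx\sigma,\qquad P_cw_\Lambda\preceq\sigma\ \text{ for all }c.
\]
Put $\sigma_\Lambda:=\bigoplus_{g\in G}gw_\Lambda$.
This is a pairing, since $G$ is transitive and so $\sum_ggw_\Lambda(\mu\otimes o)$ is a positive multiple of the constant function $\Tr(o)\rho(\mu)$.
By construction and the $H$-invariance of $\Lambda$,
\[
g\sigma_\Lambda\approx\sigma_\Lambda\ \ (g\in G),\qquad P_0\sigma_\Lambda\approx\sigma,\qquad Q\sigma_\Lambda\approx\rho\otimes\Lambda.
\]

By Remark \ref{rem:Abelian} and \eqref{eq:Cyclotomic}, every arrow in the following two chains is constructible:
\begin{gather*}
\sigma\xrightarrow{\ \text{pull back}\ }\sigma_O\xrightarrow{\ Q\ }\rho\otimes O\xrightarrow{\ \gamma\ }\rho\otimes\gamma O\xrightarrow{\ \text{sum}\ }\rho,\\
\rho\xrightarrow{\ v\mapsto v\otimes1\ }\rho\otimes O\xrightarrow{\ \gamma\ }\rho\otimes\gamma O\xrightarrow{\ \text{pull back}\ }\sigma_{\gamma O}\xrightarrow{\ P_0\ }\sigma.
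\end{gather*}
The composites are $\Tr(\gamma)s=s$ and $\Tr(\gamma)d=d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Lemma \ref{lem:Necessary} gives (1)$\Rightarrow$(2).
Assume (2), and stabilize.
The trace maps of $\varphi$ and $\psi$ are nonnegative matrices $F:\bbR^m\to\bbR^n$ and $G:\bbR^n\to\bbR^m$ with
\[
F\rho_A\preceq\rho_B,\qquad G\rho_B\preceq\rho_A,\qquad F_{ji}>0\iff G_{ij}>0.
\]
Write $i\sim j$ when these entries are positive.
Neither matrix has a zero row, so this bipartite graph has no isolated vertex.
By Proposition \ref{prop:Realize} and the last paragraph of the proof of Theorem \ref{thm:B}, it suffices to show that $F:\rho_A\to\rho_B$ is constructible.

\emph{Step 1: making the graph regular.}
Let $p$ be the least prime with $p\geq4mn$.
For each $i$, write $p=\sum_{j\sim i}a_{ij}$ with integers $a_{ij}\geq\lfloor p/n\rfloor\geq p/(2n)$.
Put $k_j:=\sum_{i\sim j}a_{ij}\leq mp$, and
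\[
I:=\{1,\dots,m\},\qquad I':=\{(j,c):1\leq j\leq n,\ 1\leq c\leq k_j\}.
\]
For $l=(j,c)\in I'$, write $i\sim l$ if $i\sim j$.

For fixed $j$, there are integers $n_{i,(j,c)}\geq2$, indexed by $i\sim j$ and $c\leq k_j$, with
\[
\sum_cn_{i,(j,c)}=pa_{ij},\qquad\sum_{i\sim j}n_{i,(j,c)}=p.
\]
Indeed, subtract $2$ from each unknown.
The prescribed row and column sums remain nonnegative, because $pa_{ij}\geq2mp\geq2k_j$ and $p\geq2m$.
They also have equal totals, so a nonnegative integer matrix with these sums exists.
Consequently,
\begin{equation}\label{eq:Regular}
\sum_{l\sim i}n_{il}=p^2\quad(i\in I),\qquad\sum_{i\sim l}n_{il}=p\quad(l\in I').
\end{equation}

Let $\Sigma:\bbR^{I'}\to\bbR^n$ sum over $c$, and let $\Pi$ be its right inverse $(\Pi v)_{(j,c)}=v_j/k_j$.
Put $\rho':=\Pi\rho_B$, $F':=\Pi F$ and $G':=G\Sigma$.
Cycling $c$ fixes $\rho'$, so $\Sigma:\rho'\to\rho_B$ is elementary of type \ref{E:sum}.
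As $F=\Sigma F'$, it remains to show that $F':\rho_A\to\rho'$ is constructible.
We still have $F'\rho_A\preceq\rho'$ and $G'\rho'\preceq\rho_A$, and $F'_{li}$ and $G'_{il}$ are positive exactly when $i\sim l$.

\emph{Step 2: weights on the edges.}
Let $\Omega$ be a disjoint union of sets $\Omega_{il}$ of size $n_{il}$, for $i\sim l$.
Let $s,d$ and $s',d'$ be the sum and pull back maps of $\Omega\to I$ and $\Omega\to I'$.
Choose an integer $b$ with $bF'_{li}G'_{il}>n_{il}^2$ for all $i\sim l$.
If $k\geq2$ positive numbers have a fixed sum $f$, the sum of their reciprocals takes every value in $[k^2/f,\infty)$.
So there are $x_\omega>0$, non-constant on each $\Omega_{il}$, with
\[
\sum_{\omega\in\Omega_{il}}x_\omega=F'_{li},\qquad\sum_{\omega\in\Omega_{il}}x_\omega^{-1}=bG'_{il}.
\]
For the diagonal matrix $X=(x_\omega)$, this says that $s'Xd=F'$ and $sX^{-1}d'=bG'$.

The map $(s,s'X):\bbR^\Omega\to\bbR^I\oplus\bbR^{I'}$ is surjective.
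Indeed, a functional $(f,f')$ which kills its image has $f_i+f'_lx_\omega=0$ for all $\omega\in\Omega_{il}$.
Since $x$ is non-constant on $\Omega_{il}$, this forces $f_i=f'_l=0$.
Hence there are real matrices $U$ and $U'$ with
\[
sU=1,\qquad s'XU=0,\qquad sU'=0,\qquad s'XU'=1.
\]

\emph{Step 3: the factorization.}
The pairing $\sigma:=U\rho_A\oplus U'\rho'\oplus d\rho_A\oplus X^{-1}d'\rho'$ satisfies
\[
s\sigma=\rho_A\oplus0\oplus p^2\rho_A\oplus bG'\rho'\approx\rho_A,\qquad
s'X\sigma=0\oplus\rho'\oplus F'\rho_A\oplus p\rho'\approx\rho'.
\]
Hence $ds\sigma\preceq\sigma$ and $d's'X\sigma\preceq X\sigma$.
By \eqref{eq:Regular}, we can identify $\Omega$ with $I\times\bbF_{p^2}$ over $I$, and with $I'\times\bbF_p$ over $I'$.
So Lemma \ref{lem:Closure} applies to the outer arrows of
\[
\rho_A\xrightarrow{\ d\ }\sigma\xrightarrow{\ X\ }X\sigma\xrightarrow{\ s'\ }\rho',
\]
and the middle arrow is of type \ref{E:iso}.
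The composite is $F'$, which is therefore constructible.

The number of elementary maps used and the orders of their permutations are bounded in terms of $p$ and $m$.
So the index is bounded in terms of $m$ and $n$.\qed

\subsection{The extensions of a classifiable algebra}

\begin{proof}[Proof of Corollary \ref{cor:C}]
When $m=n=1$, condition (2) of Theorem \ref{thm:A} says only that $B$ embeds into some $M_k(A)$.
This gives the first statement.
The second follows by applying the first to corners of matrix algebras over $B$.
\end{proof}

\begin{cor}\label{cor:Invariants}
Let $A$ be classifiable with $m<\infty$ extremal tracial states.
A classifiable algebra $B$ is the realization of a Q-system over $A$ if and only if it has a finite number $n$ of extremal tracial states, and there are
\begin{itemize}
\item nonnegative matrices $F:\bbR^m\to\bbR^n$ and $G:\bbR^n\to\bbR^m$ without zero rows, such that $F_{ji}>0$ if and only if $G_{ij}>0$, and
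\item homomorphisms $f:K_0(A)\to K_0(B)$ and $g:K_0(B)\to K_0(A)$ with
\[
f[1_A]=[1_B],\qquad\rho_Bf=F\rho_A,\qquad\rho_Ag=G\rho_B.
\]
\end{itemize}
These conditions hold for every simple realization $B$, classifiable or not.
\end{cor}
\begin{proof}
Let $B$ be a simple finite index extension of $A$.
Some $\tau_i$ occurs in the restriction of each extremal trace of $B$, so there are finitely many of these by Lemma \ref{lem:Necessary}.
The inclusion and the map $\psi$ of that lemma then provide $(f,F)$ and $(g,G)$.
Conversely, \ref{F:KT} lifts such data to $*$-homomorphisms $\varphi$ and $\psi$ with $\varphi$ unital, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{ex}
A classifiable algebra $B$ contains $\cZ$ with finite index if and only if $T(B)$ is finite dimensional and $\tau_*(K_0(B))\subset\bbR$ is cyclic for some $\tau$ in the relative interior of $T(B)$.
In particular, every countable abelian group is $K_1$ of a monotracial finite index extension of $\cZ$, while no infinite dimensional UHF algebra is such an extension.
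\end{ex}

\begin{ex}
The trace of the irrational rotation algebra $A_\theta$ identifies $K_0(A_\theta)$ with $\bbZ+\theta\bbZ$.
By Corollary \ref{cor:C} and \ref{F:KT}, $A_{\theta'}$ is Morita equivalent to a finite index extension of $A_\theta$ exactly when each of these groups contains a positive real multiple of the other.
This says that $\theta$ and $\theta'$ lie in the same $GL_2(\bbQ)$-orbit.
\end{ex}

\begin{rem}
We have not treated embeddings which fail to be bijective on an infinite dimensional trace simplex.
There the relation between extremal traces in Lemma \ref{lem:Necessary} can branch or have non-solvable monodromy, and we do not know whether cyclic groups suffice.
We have also made no attempt to optimize the index, and our embeddings need not be irreducible.
\end{rem}

\end{document}
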